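\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dmax}{d^{\max}}
\newcommand{\dplus}{d^{+}}
\newcommand{\Dmax}{D^{\max}}
\newcommand{\Dplus}{D^{+}}
\newcommand{\eccmax}{\mathrm{ecc}^{\max}}
\newcommand{\eccplus}{\mathrm{ecc}^{+}}
\newcommand{\outball}{\overrightarrow{B}}
\newcommand{\inball}{\overleftarrow{B}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\title{Meet-Diameter below $m\sqrt n$ for Two Agents\\ and in Polynomial Time for Any Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-point meet-diameter of a directed graph is the worst-case cost of bringing $k$ agents to a common vertex. The cost is either the longest trip (meet$^{\max}$) or the sum of the trips (meet$^+$). Kirkpatrick, Kuszmaul, Temirzinova and Vassilevska Williams gave 2-approximations running in $\Ot(m\sqrt n)$ time for $k=2$, and in about $n^{\sqrt k+1}$ time for general $k$.

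For two agents, we compute a $(2+\eps)$-approximation to the meet$^{\max}$-diameter in $O(mn^{0.434})$ time, and in $mn^{1/3+o(1)}$ time when $m\ge n^{4/3}$. The ratio is exactly 2 when the diameter is $n^{o(1)}$. For both objectives we give an $\ell$-approximation in $\Ot(mn^{1/2^{\ell-1}})$ time, and hence an $O(\log\log n)$-approximation in near-linear time. A near-linear time 2-approximation for meet$^+$ would refute the All-Nodes $k$-Cycle hypothesis.

For $k$ agents, we remove the growth of the exponent. For every $k$ we obtain a 2-approximation in time $\Ot(mn^{1/k})+n^{5/3+o(1)}$ for meet$^{\max}$, and in time $\Ot(k^5mn)$ for meet$^+$.
\end{abstract}

\section{Introduction}

Where should several agents in a network meet? Since the work of Hakimi \cite{Hak64}, this question has been studied under two objectives: the longest trip that any agent makes, and the total length of all trips. Kirkpatrick, Kuszmaul, Temirzinova and Vassilevska Williams \cite{KKTV} proposed to treat the optimal cost as a distance. In a weighted directed graph they define
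\[
\dmax(v_1,\dots,v_k)=\min_{z}\max_{i} d(v_i,z),\qquad
\dplus(v_1,\dots,v_k)=\min_{z}\sum_{i} d(v_i,z).
\]
The \emph{$k$-point meet-diameters} $\Dmax_k$ and $\Dplus_k$ are the largest values of these functions over all $k$-tuples, with repetitions allowed.

The main theorem of \cite{KKTV} is a 2-approximation to $\Dmax_2$ and $\Dplus_2$ in $\Ot(m\sqrt n)$ time. A reduction from Orthogonal Vectors gives evidence that any smaller ratio needs quadratic time. For general $k$, the same paper gives an $\ell$-approximation in time $O(mn+\ell s\,n^{s+1})$, where $s=\lceil k^{1/\ell}\rceil$. The only other bound we know applies to very dense graphs, where Zwick's approximate all-pairs algorithm \cite{Zwi02} handles $k=2$ in $n^{\omega+o(1)}$ time.

The running time $m\sqrt n$ is a familiar one in diameter approximation \cite{ACIM99,RV13}. For the min-diameter it was once needed for ratio 3 \cite{DVVWXY19}, and near-linear time has since been reached with ratio 4 \cite{CZ22} and then 3 \cite{Kir26}. For the ordinary directed diameter, Abboud, Dalirrooyfard, Li and Vassilevska Williams \cite{ADLV23} went below $m^{3/2}$ with a ratio under 2, using fast matrix multiplication. We ask whether the meet-diameter can also be approximated in less than $m\sqrt n$ time, and whether the exponent has to grow with $k$.

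\subsection{Our Results}

Table~\ref{tab:results} summarizes our bounds. For $\Dmax_2$ we improve the exponent at every density, with ratio $2+\eps$. The ratio is exactly 2, and the time is still polynomially below $m\sqrt n$, when the diameter is at most $n^{0.033}$. This includes the hard instances of \cite{KKTV}, which have constant diameter. Larger ratios can be obtained much faster under both objectives: ratio 3 takes $\Ot(mn^{1/4})$ time and ratio 4 takes $\Ot(mn^{1/8})$ time.

For $k$ points we obtain ratio exactly 2 in polynomial time, for all $k$ and both objectives. For $\Dmax_k$ the time is even near-linear once $k>3\ln n$, while any ratio $2-\eps$ is NP-hard when $k$ is part of the input.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Problem} & \textbf{Approx} & \textbf{Runtime} & \textbf{Runtime in \cite{KKTV}} & \textbf{Reference}\\ \midrule
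$\Dmax_2$ & $2+\eps$ & $O(mn^{0.434})$ & $\Ot(m\sqrt n)$ & Theorem~\ref{thm:main}\\
$\Dmax_2$, $m\ge n^{4/3}$ & $2+\eps$ & $mn^{1/3+o(1)}$ & $\Ot(m\sqrt n)$ & Theorem~\ref{thm:main}\\
$\Dmax_2$, $\Dplus_2$ & $\ell$ & $\Ot(mn^{1/2^{\ell-1}})$ & $\Ot(m\sqrt n)$ & Theorem~\ref{thm:tradeoff}\\
$\Dmax_k$ & 2 & $\Ot(mn^{1/k})+n^{5/3+o(1)}$ & $O(mn+\sqrt k\,n^{\lceil\sqrt k\rceil+1})$ & Theorem~\ref{thm:kmax}\\
$\Dplus_k$ & 2 & $\Ot(k^5mn)$ & $O(mn+\sqrt k\,n^{\lceil\sqrt k\rceil+1})$ & Theorem~\ref{thm:ksum}\\
\bottomrule
\end{tabular}
\caption{Our algorithms, for constant $\eps>0$.}\label{tab:results}
\end{table}

The ideal result for two agents would be a 2-approximation in near-linear time, and we do not obtain it. For $\Dplus_2$ we show that it is conditionally impossible: time $O(m^{5/4-\delta})$ would refute the All-Nodes $k$-Cycle hypothesis (Theorem~\ref{thm:lb}). For $\Dmax_2$ it remains open. We also do not beat $m\sqrt n$ for ratio exactly 2 with arbitrary weights, or for ratio $2+\eps$ under the sum objective.

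\subsection{Technical Overview}

Fix a threshold $r$, and let $\Gamma(a)$ be the out-ball of radius $r$ around $a$. If $a$ can meet every vertex within $r$, then $\Gamma(a)$ intersects every other ball. Suppose that a vertex $t$ can meet each point of $\Gamma(a)$ within $r$. Then every vertex whose ball contains $t$ has eccentricity at most $2r$, and it can be discarded as a diameter endpoint.

The algorithm of \cite{KKTV} spends a full Dijkstra search on each vertex that it tests. We test $t$ against $\Gamma(a)$ with a search that touches only the edges on short meeting walks between them. If there are few such edges, the test is cheap. If there are many, a small random sample contains one of them, and that edge proves that $a$ can walk to a vertex that meets $t$.

This gives an alternative for any two candidates $a$ and $p$. Either some point of $\Gamma(p)$ is cheap to test against $\Gamma(a)$, and then $a$ eliminates $p$. Or the sample connects $a$ to all of $\Gamma(p)$, and then $p$ eliminates $a$. Random pivots therefore remove a constant fraction of the candidates. Arguments of this symmetric kind also appear in work on girth and min-diameter \cite{CLRS20,DVVWXY19}.

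Applying the second case to all candidates at once is a Boolean matrix product with at least about $n^{3/2}$ entries, which is too many for sparse graphs. There we cut the balls into pieces and use a second alternative of the same kind to skip most of the entries.

For $k$ points, a counting argument gives about $n^{1/k}$ vertices that hit every ball. This extends the $\sqrt n$ bound in \cite[Section~4.1]{KKTV}. Only about $n$ tuples can be formed from these vertices, whatever $k$ is, and it suffices to test those. Under the sum objective the agents share one budget, and no single radius suits them all. We replace balls by exponential weights and use a change of measure.

\section{Preliminaries}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges, and nonnegative integer weights $w$ bounded by $\mathrm{poly}(n)$. Distances to and from sets are minima. We write $\outball(X,\rho)=\{v:d(X,v)\le\rho\}$ and $\inball(X,\rho)=\{v:d(v,X)\le\rho\}$. The eccentricities are $\eccmax(x)=\max_y\dmax(x,y)$ and $\eccplus(x)=\max_y\dplus(x,y)$.

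Our algorithms are randomized and succeed with high probability (w.h.p.). The notation $\Ot$ hides powers of $\log(nk)$. To \emph{sample at rate $q$} is to keep each element independently with probability $\min\{1,Cq\log n\}$, for a large constant $C$. Such a sample hits any fixed set of at least $1/q$ elements w.h.p.

An $\alpha$-approximation to $D$ is a value $\tilde D$ with $\tilde D\le D\le\alpha\tilde D$. A meet-diameter is finite exactly when $G$ has a unique sink strongly connected component. It is zero exactly when the zero-weight edges form such a graph. Both conditions can be tested in linear time, so we assume $1\le D<\infty$, and in particular $m\ge n-1$. By binary search it suffices to give, for each integer $r\ge1$, a test that accepts if $D\le r$ and rejects if $D>\alpha r$.

\subsection{Triangle Inequalities and Eccentricities}

Agents at $a_1,\dots,a_k$ may first walk to $t_1,\dots,t_k$ and then meet. As in \cite{KKTV}, this gives
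\begin{equation}\label{eq:tri}
\begin{aligned}
\dmax(a_1,\dots,a_k)&\le\max_i d(a_i,t_i)+\dmax(t_1,\dots,t_k),\\
\dplus(a_1,\dots,a_k)&\le\sum_i d(a_i,t_i)+\dplus(t_1,\dots,t_k).
\end{aligned}
\end{equation}

For any function $\phi$ on $V$, one Dijkstra search computes $\min_z(d(v,z)+\phi(z))$, with a minimizer, for all $v$. So given $t_1,\dots,t_{k-1}$, we can decide in $\Ot(km)$ time whether $\dmax(t_1,\dots,t_{k-1},v)\le r$ for all $v$, and likewise for $\dplus$. For $k=2$ these are the eccentricity routines of \cite{KKTV}.

\subsection{Tools}

\begin{lemma}[Cohen \cite{Coh97}]\label{lem:cohen}
Given $W\subseteq V$, $\rho$ and $\delta$, one can estimate $|\inball(z,\rho)\cap W|$ within a factor $1\pm\delta$ for all $z$, w.h.p., in time $\Ot(m/\delta^2)$.
\end{lemma}

Let $\omega(a,b,c)$ be the exponent of an $n^a\times n^b\times n^c$ matrix product. It is symmetric and homogeneous in its arguments. The following bound extends the result $\omega\le9/4$ of \cite{Ope26}.

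\begin{lemma}[Uzna\'nski {\cite[Theorem 1.1]{Uzn26}}]\label{lem:mm}
Let $a\ge b\ge c>0$. If $1/c\ge1/a+1/b$, then $\omega(a,b,c)=a+b$. Otherwise $\omega(a,b,c)\le(ab+bc+ca)^2/(4abc)$.
\end{lemma}

In particular, an $x\times y\times z$ product with $x,z\ge y^2$ takes $xz\,y^{o(1)}$ time.

\begin{lemma}[Koufogiannakis and Young \cite{KY14}]\label{lem:lp}
A covering linear program with an explicit nonnegative $n\times n$ matrix can be solved within a factor $1+\eta$, w.h.p., in time $\Ot(n^2+n/\eta^2)$.
\end{lemma}

\subsection{A Fine-Grained Hypothesis}

In the All-Nodes $k$-Cycle problem, the input is a directed graph with parts $V_1,\dots,V_k$ in which every edge goes from a part to the next one, cyclically. The question is whether every vertex of $V_1$ lies on a $k$-cycle.

\begin{hypothesis}[\cite{ADLV23}]\label{hyp}
There is no $\delta>0$ such that, for all $k\ge3$, All-Nodes $k$-Cycle in sparse graphs can be solved in $O(n^{2-\delta})$ time.
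\end{hypothesis}

Several other hypotheses were refuted in 2026 (see \cite{Fis26} for an account), so we state our lower bound as a reduction.

\section{Diameter Approximation}

\subsection{A Faster Algorithm for the Max Objective}

\begin{theorem}\label{thm:main}
For every $0<\eps<1$ there is a $(2+\eps)$-approximation to $\Dmax_2$ running in time
\[
\eps^{-2}n^{o(1)}\cdot\min\bigl\{mn^{13/30},\ mn^{1/3}+n\sqrt m\bigr\}.
\]
\end{theorem}

Fix $r$ and assume that $1/\eps$ is an integer. Put $r'=(1+\eps)r$ and $\Gamma(X)=\outball(X,r)$. Our test rejects only after finding a pair at meet-distance greater than $r$. It accepts only after proving $\Dmax_2\le2r'$. Thus only its running time is random, and rescaling $\eps$ gives the stated ratio.

To \emph{verify} a vertex $p$ is to test whether $\eccmax(p)\le r$, and to reject if not. We say that $c$ is \emph{linked} to $z$ if some $x$ satisfies $d(c,x)\le r'$ and $\dmax(x,z)\le r'$. Every vertex is linked to a verified vertex.

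\begin{lemma}[Elimination]\label{lem:elim}
If $p$ is verified and $c$ is linked to every vertex of $\Gamma(p)$, then $\eccmax(c)\le2r'$.
\end{lemma}
\begin{proof}
For any $b$ there is a vertex $z\in\Gamma(p)\cap\Gamma(b)$. Let $x$ witness that $c$ is linked to $z$. By \eqref{eq:tri}, $\dmax(c,b)\le r'+\dmax(x,z)\le2r'$.
\end{proof}

To \emph{check} a pair $(X,t)$, where $X\subseteq V$ and $t\in V$, is to test whether $\dmax(x,t)\le r$ for all $x\in X$, and to reject if not. After a successful check, every $c$ with $t\in\Gamma(c)$ is linked to all of $X$.

The \emph{corridor} $\Cor(X,t)$ is the set of edges that lie on a walk of length at most $r$ from $t$ to $\Gamma(X)$, or on such a walk from $X$ to $\Gamma(t)$. The next lemma is goal-directed search \cite{HNR68} with exact potentials.

\begin{lemma}[Corridor search]\label{lem:corridor}
After preprocessing $X$ in $\Ot(m)$ time, any pair $(X,t)$ can be checked in time $\Ot(1+|\Cor(X,t)|)$.
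\end{lemma}
\begin{proof}
Compute $\psi(v)=d(X,v)$ and $\phi(v)=d(v,\Gamma(X))$ for all $v$. Sort the edges $(u,v)$ in each out-list by $w(u,v)+\phi(v)$, and in each in-list by $\psi(u)+w(u,v)$.

Given $t$, run Dijkstra's algorithm from $t$. When $u$ is settled with label $\pi(u)$, scan its out-list only while $\pi(u)+w(u,v)+\phi(v)\le r$. Every edge that passes this test is in the corridor. Every edge on a shortest path from $t$ to a vertex of $M=\Gamma(t)\cap\Gamma(X)$ passes it. So $M$ is exactly the set of reached vertices $y$ with $\psi(y)\le r$.

Next run Dijkstra's algorithm backwards from $M$. When $v$ is settled with label $\pi'(v)$, scan its in-list only while $\psi(u)+w(u,v)+\pi'(v)\le r$. Again only corridor edges pass. A vertex $x\in X$ is reached exactly when $d(x,M)\le r$, that is, when $\dmax(x,t)\le r$. The check succeeds if $|X|$ vertices of $X$ are reached.
\end{proof}

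Pairs with a large corridor are handled by sampling.

\begin{lemma}[Filter]\label{lem:filter}
For $1\le T\le m$, in time $\Ot(mT/\eps)$ we can build $\Ot(T/\eps)$ random pairs of vertex sets $(L_i,R_i)$ such that
\[
N(X)=V\setminus\bigcup_{i:\,L_i\cap X\ne\emptyset}R_i
\]
has the following properties.
\begin{enumerate}
\item[(a)] If $t\notin N(X)$, then $\dmax(x,t)\le r'$ for some $x\in X$.
\item[(b)] For each fixed $X$, w.h.p.\ every $t\in N(X)$ has $|\Cor(X,t)|\le m/T$.
\item[(c)] Given $X$, the set $N(X)$ can be computed in time $\Ot(m/\eps)$.
\item[(d)] Given a set $Z$ and a list of $y$ balls $\outball(v,\rho)$, computing $N(X)\cap Z$ for every ball $X$ on the list reduces to a Boolean product of shape $y\times\Ot(T/\eps)\times|Z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sample edges at rate $T/m$. For each sampled edge $e=(u,v)$ and each $\tau\in\{0,\eps r,2\eps r,\dots,r\}$, let
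\[
P=\inball(u,\tau),\qquad Q=\inball\bigl(\outball(v,\,r'-\tau-w(e)),\,r\bigr).
\]
Include both $(P,Q)$ and $(Q,P)$. Each takes $O(1)$ Dijkstra searches to compute. A vertex of $P$ can walk through $e$ into the $r$-ball of any vertex of $Q$ within distance $r'$. This proves (a).

Suppose a sampled edge $e=(u,v)$ lies on a walk of length at most $r$ from a vertex $y$ to a ball $\Gamma(y')$. Let $\tau$ be $d(y,u)$ rounded up to a multiple of $\eps r$. Then $y\in P$ and $y'\in Q$. Since both orders were included, $t\notin N(X)$ whenever $\Cor(X,t)$ contains a sampled edge. This proves (b).

For (c), note that $P$ intersects $X$ exactly when $d(X,u)\le\tau$, and $Q$ does so exactly when $d(v,\Gamma(X))\le r'-\tau-w(e)$. Any union of sets of type $P$ can be computed by one Dijkstra search, and any union of sets of type $Q$ by two. For (d), store $d(v,L_i)$ for all $v$ and $i$. The set $L_i$ intersects $\outball(v,\rho)$ exactly when $d(v,L_i)\le\rho$.
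\end{proof}

\paragraph{Setup.}
We aim for time $\eps^{-2}mh\,n^{o(1)}$, where either $h=\max\{n^{1/3},n/\sqrt m\}$ or $h=n^{13/30}$. The two choices give the two bounds in Theorem~\ref{thm:main}. Put $\beta=n/h$ and $T_1=n/h^2$, so that $T_1\le h$.

Sample vertices at rate $1/\beta$ and verify them. By \eqref{eq:tri}, a vertex whose ball contains a sampled vertex has eccentricity at most $2r$. The remaining vertices form the set $W$ of \emph{candidates}. W.h.p.\ every candidate $c$ has $|\Gamma(c)|\le\beta$.

Build a filter $N_1$ with parameter $T_1$, and write $N_1(c)$ for $N_1(\Gamma(c))$. By Lemma~\ref{lem:filter}(a), $c$ is linked to every vertex outside $N_1(c)$.

The next lemma compares one candidate $p$ with many others at once.

\begin{lemma}[Comparison]\label{lem:compare}
There is a procedure that, given $p\in W$, either rejects or returns a set $W_p\subseteq W$ and, for each $c\in W_p$, a set
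\[
\Lambda_p(c)\subseteq N_1(c)\cap\Gamma(p)
\]
such that $c$ is linked to every vertex of $\Gamma(p)\setminus\Lambda_p(c)$. Its randomness is chosen once, in advance. W.h.p.\ every call takes time $\eps^{-2}mh\,n^{o(1)}$, and for all $a,c\in W$ whose calls do not reject, $c\in W_a$ or $a\in W_c$.
\end{lemma}
\begin{proof}
If $h=\max\{n^{1/3},n/\sqrt m\}$, take $W_p=W$ and $\Lambda_p(c)=N_1(c)\cap\Gamma(p)$. This is one product of shape $n\times\Ot(T_1/\eps)\times\beta$. Since $\beta\ge T_1^2$ and $n\beta\le mh$, it fits in the time bound.

Now let $h=n^{13/30}$. We use the parameters
\[
T_2=h=n^{52/120},\quad \beta=n^{68/120},\quad T_1=n^{16/120},\quad
g=n^{19/120},\quad K=n^{51/120},\quad\lambda=n^{33/120}.
\]
Build a second filter $N_2$ with parameter $T_2$. Independently, sample a vertex set $S$ at rate $1/K$, and sample edges at rate $1/g$. A \emph{probe} is a ball $\outball(v,\rho)$, where $v$ is the tail of a sampled edge and $\rho\in\{0,\eps r,\dots,r\}$. There are $\Ot(m/(g\eps))$ probes. Call a set $X$ \emph{light for $p$} if $|N_2(X)\cap\Gamma(p)|\le K$. Any superset of a light set is light.

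For each candidate $a$, fix a shortest-path tree of $\Gamma(a)$ rooted at $a$. Partition its edges into $O(\beta/\lambda)$ subtrees of $O(\lambda)$ edges each, by working bottom-up and cutting off a group of branches whenever it reaches $\lambda$ edges. The vertex sets of these subtrees are the \emph{pieces} of $a$. If $\Gamma(a)=\{a\}$, this set is the only piece. Pieces do not depend on the samples, and we compute them only when needed.

Given $p$, the procedure has two steps.

\emph{Step A.} Compute $N_2(X)\cap\Gamma(p)$ for all probes $X$. With one Dijkstra search, find for each candidate $c$, if one exists, a probe $X=\outball(v,\rho)$ that is light for $p$ and satisfies $d(c,v)+\rho\le r'$. In that case put $c$ in $W_p$ and set
\[
\Lambda_p(c)=N_1(c)\cap N_2(X)\cap\Gamma(p).
\]
This is valid because $X\subseteq\outball(c,r')$, so $c$ is linked to every vertex outside $N_2(X)$.

\emph{Step B.} For each piece $X$ of $p$, check $(X,t)$ for all $t\in S\cap N_2(X)$. Call $X$ \emph{open} for $c$ if $\Gamma(c)$ contains none of these vertices $t$. One Dijkstra search per piece determines this for all $c$. If $X$ is not open for $c$, then $c$ is linked to all of $X$. If $c$ is not yet in $W_p$ and at most $g$ pieces are open for it, put $c$ in $W_p$, and let $\Lambda_p(c)$ be the intersection of $N_1(c)$ with the union of those pieces.

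\emph{Every pair is handled in one direction.} Fix $a,c\in W$. Suppose first that at most $g$ pieces of $a$ are light for $c$. For each other piece $X$, the sample $S$ hits $N_2(X)\cap\Gamma(c)$ w.h.p., so $X$ is not open for $c$. Hence Step B gives $c\in W_a$.

Suppose instead that more than $g$ pieces of $a$ are light for $c$. In each of them choose a tree edge leaving its top vertex. These edges are distinct, so w.h.p.\ one of them is sampled. Let $X$ be its piece and $v$ its tail, and let $\rho$ be $r-d(a,v)$ rounded up to a multiple of $\eps r$. The probe $\outball(v,\rho)$ contains $X$, so it is light for $c$. Also $d(a,v)+\rho\le r'$. Hence Step A gives $a\in W_c$.

\emph{Running time.} There are four main costs.
\begin{enumerate}
\item Computing the sets $N_2(X)\cap\Gamma(p)$ in Step A takes $\Ot(\eps^{-2}m/n)$ products of shape $(n/g)\times T_2\times\beta$. Lemma~\ref{lem:mm} gives $\omega(101,68,52)<172$, and $n^{172/120}=nh$.
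\item To compute the sets $\Lambda_p(c)$ in Step A, group the candidates by their probe and split each group into batches of at most $g$. There are $\Ot(m/(g\eps))$ batches. Each needs a product of shape $g\times\Ot(T_1/\eps)\times K$. Lemma~\ref{lem:mm} gives $\omega(51,19,16)<71$, and $n^{71/120}=gh$.
\item Step B spends $\Ot(m/\eps)$ time on each of $O(\beta/\lambda)=O(h)$ pieces. It also makes $\Ot((\beta/\lambda)(n/K))=\Ot(h^2)$ checks. Each check takes $\Ot(m/h)$ time, by Lemmas~\ref{lem:corridor} and~\ref{lem:filter}(b).
\item To compute the sets $\Lambda_p(c)$ in Step B, we treat at most $ng$ pairs of a candidate and an open piece. Group them by piece into batches of at most $\lambda$ candidates. There are $O(ng/\lambda)$ batches, each needing a product of shape $\lambda\times\Ot(T_1/\eps)\times O(\lambda)$. Since $\lambda\ge T_1^2$, the total is $\eps^{-1}ng\lambda\,n^{o(1)}$, and $g\lambda=h$.
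\end{enumerate}
Each of the four is at most $\eps^{-2}mh\,n^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We shrink $W$ and accept once it is empty. We also maintain a set $U$, initially empty. For a candidate $a$, let $Y(a)=N_1(a)\setminus U$. Call $a$ \emph{large} if $|Y(a)|>\beta$, and \emph{small} otherwise.

To \emph{pivot on $a$}, first verify $a$. If $a$ is small, let $Y'=Y(a)$. If $a$ is large, let $Y'$ be a fresh sample of $Y(a)$ at rate $1/h$, and add $Y(a)$ to $U$. Then check $(\Gamma(a),t)$ for all $t\in Y'$, and remove from $W$ every $c$ whose ball intersects $Y'$.

The algorithm repeats the following round.
\begin{enumerate}
\item Draw $\Theta(\log n)$ random candidates. If one of them is large, pivot on it and repeat this step.
\item Draw $a,p\in W$ uniformly at random. Run Lemma~\ref{lem:compare} on $p$, and verify $p$ and all vertices of $\Gamma(p)\cap U$. Remove every $c\in W_p$ with $\Lambda_p(c)\subseteq U$. If $a$ is small, also pivot on $a$.
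\end{enumerate}

\emph{Correctness.} A candidate removed by a pivot on $a$ is linked to all of $\Gamma(a)$. A candidate removed through $p$ is linked to all of $\Gamma(p)$, because the vertices of $\Lambda_p(c)$ have been verified. In both cases Lemma~\ref{lem:elim} bounds its eccentricity by $2r'$.

\emph{Number of rounds.} W.h.p.\ at most $|W|/8$ candidates are large whenever step 1 ends. By Lemma~\ref{lem:compare}, at least half of the ordered pairs $(p,c)\in W^2$ have $c\in W_p$. Here a rejection counts as removing all candidates. So at least $3|W|^2/8$ pairs have $c\in W_p$ with $c$ small.

Consider such a pair. If $\Lambda_p(c)\subseteq U$, then drawing $p$ removes $c$. Otherwise $\Gamma(p)$ intersects $Y(c)$, so drawing $a=c$ removes $p$. One of these two cases holds for at least $3|W|^2/16$ pairs. Hence step 2 removes at least $3|W|/16$ candidates in expectation, and $O(\log n)$ rounds suffice w.h.p.

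\emph{Running time.} Each large pivot adds more than $\beta$ vertices to $U$, so there are at most $h$ large pivots. Their sets $Y(a)$ are disjoint, so together they make $\Ot(n/h)=\Ot(\beta)$ checks. Each small pivot makes at most $\beta$ checks. A check takes $\Ot(m/T_1)$ time, and $\beta/T_1=h$. So all pivots and draws take $\Ot(mh/\eps)$ time.

Finally, each vertex is sampled at rate $1/h$ at the moment it enters $U$. W.h.p., for every $p$, if $h$ vertices of $\Gamma(p)$ enter $U$ then one of the first $h$ is sampled, and $p$ is removed. So every candidate has $|\Gamma(p)\cap U|\le h$, and the verifications take $\Ot(mh)$ time.
\end{proof}

\begin{corollary}
A 2-approximation to $D=\Dmax_2$ can be computed in time $D^2\,mn^{13/30+o(1)}$.
\end{corollary}
\begin{proof}
Run the test with $\eps=1/(3r)$. If it accepts, then $D\le2r'<2r+1$, so $D\le2r$. Search for $r$ by doubling and then bisecting, so that $r\le2D$ throughout.
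\end{proof}

The recent bounds of Lemma~\ref{lem:mm} are not needed to get below $m\sqrt n$. Suppose only that $\omega(1,\alpha,1)=2$, which holds for $\alpha=0.17$ \cite{Cop82}. Take $T_1=g=n^{\alpha/10}$, $h=\sqrt{n/g}$, $K=h/g$, $\lambda=h/g^2$ and $T_2=g^5$, and compute the products in items 2 and 4 naively. The same proof then gives time $\eps^{-2}mn^{1/2-\alpha/20+o(1)}$.

\subsection{Trading Accuracy for Time}

\begin{theorem}\label{thm:tradeoff}
For every integer $\ell\ge2$ there is an $\ell$-approximation to $\Dmax_2$ and to $\Dplus_2$ running in time $\Ot(mn^{1/2^{\ell-1}})$. In particular, ratio $\lceil\log_2\log_2n\rceil+1$ takes $\Ot(m)$ time.
\end{theorem}

We state the main lemma for all $k$, for use in Section~\ref{sec:k}. Its algorithm is the multiplicative-weights method for fractional covering \cite{PST95}.

\begin{lemma}[Covering]\label{lem:cover}
Let $k,\ell\ge2$ and $0<\delta\le1/4$. Put $\theta=n^{-1/k^{\ell-1}}$ and $\rho=(\ell-1)r$. In time $\Ot(m/\theta)\cdot\delta^{-O(1)}$ we can either reject or find a multiset $S$ of $\Ot(1/(\theta\delta^2))$ vertices such that every ball $\outball(v,\rho)$ contains at least a $(1-3\delta)\theta$ fraction of $S$. If $\Dmax_k\le r$, then w.h.p.\ we do not reject.
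\end{lemma}
\begin{proof}
Suppose $\Dmax_k\le r$, and let $\kappa=k^{\ell-1}$. Any $\kappa$ vertices meet within $\rho$, by merging them along a $k$-ary tree as in \cite{KKTV}. Drawing $\kappa$ independent vertices from any distribution $\mu$ therefore shows that
\[
\sum_z\mu\bigl(\inball(z,\rho)\bigr)^\kappa\ge1.
\]
So some $z$ has $\mu(\inball(z,\rho))\ge\theta$.

Let $c^*=\lceil\delta^{-2}\ln n\rceil$, and let $c(v)$ count the elements of $S$ in $\outball(v,\rho)$. Give $v$ weight $(1-\delta)^{c(v)}$ while $c(v)<c^*$, and weight zero afterwards. Apply Lemma~\ref{lem:cohen}, with accuracy $\delta/2$, to each of the $c^*$ weight classes. This finds a vertex $z$ whose in-ball holds at least a $(1-\delta)\theta$ fraction of the total weight. Add $z$ to $S$, and repeat until all weights are zero.

Each step multiplies the total weight by at most $1-\delta(1-\delta)\theta$. Before the last step the total weight is still at least $(1-\delta)^{c^*-1}$. Taking logarithms, and using $-\ln(1-\delta)\le\delta/(1-\delta)$, gives
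\[
|S|\,\delta(1-\delta)\theta\le\frac{c^*\delta}{1-\delta}+\ln n.
\]
As $\ln n\le\delta^2c^*$, it follows that $|S|\le c^*/((1-\delta)^3\theta)$. We reject if the process runs longer than this. Otherwise every ball contains at least $c^*\ge(1-3\delta)\theta|S|$ elements of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Apply Lemma~\ref{lem:cover} with $k=2$ and $\delta=1/4$. This is valid for both objectives, since $\Dmax_2\le\Dplus_2$. Accept if every vertex of $S$ has eccentricity at most $r$ under the objective at hand. Every vertex reaches $S$ within $(\ell-1)r$, so acceptance implies $D\le\ell r$ by \eqref{eq:tri}.
\end{proof}

\subsection{A Lower Bound for the Sum Objective}

\begin{theorem}\label{thm:lb}
Let $0<\delta\le1/4$. If $\Dplus_2$ can be 2-approximated in time $O(m^{5/4-\delta})$, then for every $k$, All-Nodes $k$-Cycle on graphs with $M$ edges can be solved in time $\Ot(M^{2-4\delta/3})$, contradicting Hypothesis~\ref{hyp}.
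\end{theorem}

\begin{proof}
Split each $f\in V_1$ into a source $s_f$ and a sink $t_f$, obtaining a graph $H$. Call $f$ \emph{good} if $s_f$ reaches $t_f$. We must decide whether every $f$ is good. Let $q=\lceil M^{1/3}\rceil$, and divide $V_1$ into $O(q)$ batches of size $q^2$, repeating elements if necessary.

For each batch we build a graph with $\Ot(qM+q^4)=\Ot(M^{4/3})$ edges. With $R=10q$, it has $\Dplus_2\le2R$ if the whole batch is good, and $\Dplus_2>4R$ otherwise. This gives the stated running time. Index the batch by pairs $f=(i,j)$ with $0\le i,j<q$, a row and a column, ordered lexicographically. All copies of $H$ below have weight zero.

\emph{The base graph.} For each $f$ create two \emph{agents} $f^+$ and $f^-$.
\begin{itemize}
\item For agents $x,x'$ with indices $f<f'$, add a vertex $z_{xx'}$. It has an edge from $x$ of weight $R-q$ and an edge from $x'$ of weight $R+q$.
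\item For each row $i$, add a copy $H_i$ of $H$ and a vertex $o_i$, with zero-weight edges from all of $H_i$ to $o_i$.
\item For each $f=(i,j)$, add a vertex $y_f$. Using the vertices $s_f,t_f$ of $H_i$, add the edges $f^+\to s_f$ of weight $R-j$, $t_f\to y_f$ of weight $j$, and $f^-\to y_f$ of weight $R$.
\end{itemize}
The vertices of kinds $z$, $o$ and $y$ are \emph{inner}. Agents and inner vertices are \emph{terminals}.

The agents that may reach a terminal in the base graph are listed in its \emph{slots}. An agent $x$ has the slot $\{x\}$. The vertex $z_{xx'}$ has the \emph{low} slot $\{x\}$ and the \emph{high} slot $\{x'\}$. The vertex $o_i$ has the slot $\{(i,j)^+:0\le j<q\}$. The vertex $y_{(i,j)}$ has that same slot and also the slot $\{(i,j)^-\}$. Each slot has a single sign, and negative slots are singletons.

Two slots \emph{clash at $f$} if one contains $f^+$ and the other contains $f^-$. A pair of slots is \emph{exempt} if one is high and the other is neither low nor the slot of an agent. For an exempt pair, the two corresponding distances in the base graph always sum to more than $2R$.

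Let $u$ be inner and let $v$ be another terminal. Unless both are $y$-vertices of one row, at most one non-exempt pair of their slots clashes. Indeed, for two $z$-vertices, the low--low, low--high and high--low clashes force three different orders on the two low indices. The two slots of a $z$-vertex cannot both clash with one agent. In the remaining cases, we use that the two slots of a $y$-vertex have opposite signs and lie in the same row.

\emph{Gadgets.} A \emph{pattern} specifies the kinds of $u$ and $v$ and the signs of their slots. For each non-exempt pair of slots with opposite signs, it also specifies one of the following:
\begin{itemize}
\item a bit of the row index (or, for two singletons, of the column index), together with two different values that this bit takes on the two slots; or
\item a mark, which at most one pair may carry.
\end{itemize}
There are $O(\log^4q)$ patterns. Each imposes one condition on $u$ and a separate condition on $v$. If $u$ and $v$ fit a pattern, only exempt or marked pairs can clash. By the previous paragraph, unless $u$ and $v$ are $y$-vertices of one row, they fit a pattern in which a pair is marked only if it clashes.

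For each pattern we add a gadget. Edges entering a gadget have weight $2R$, and edges leaving it have weight zero. A pattern without a mark gets a single vertex, with an edge from each inner $u$ that fits and an edge to each terminal $v$ that fits.

A pattern with a mark gets $q$ copies of $H$, one per column. Each fitting $u$ has an edge to $s_{(i,j)}$ in copy $j$, for every index $(i,j)$ in its marked slot. Likewise $t_{(i,j)}$ in copy $j$ has an edge to each fitting $v$ whose marked slot has the index $(i,j)$.

One \emph{special} gadget also has $q$ copies of $H$. In copy $j$ it has the edges $y_{(i,j')}\to s_{(i,j)}$ for all $j'<j$, and $t_{(i,j)}\to y_{(i,j)}$. Finally, add a hub, with an edge of weight $2R$ from every gadget vertex and an edge of weight zero to every vertex. The total size is $\Ot(qM+q^4)$.

\emph{If the batch is good.} Agents with different indices meet at a $z$-vertex, and $f^+,f^-$ meet at $y_f$, at cost $2R$. An inner vertex and any other terminal are joined by a path of length $2R$ through a gadget. Vertices of $H_i$ reach $o_i$ at no cost. Gadget vertices and the hub reach every vertex within $2R$. So $\Dplus_2\le2R$.

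\emph{If $f=(i,j)$ is not good.} Suppose walks from $f^+$ and $f^-$ end at a common vertex and have total length at most $4R$. They cannot both stay in the base graph, since there they could meet only at $y_f$, through a path from $s_f$ to $t_f$. Every edge leaving an agent has weight at least $R-q$. So together the walks use exactly one edge of weight $2R$, and at most two edges leaving agents.

It follows that one walk goes to an inner vertex $u$, crosses one gadget, and leaves it at a terminal $v$. The other walk stays in the base graph. Both end at $v$: an inner vertex has only outgoing edges of weight $2R$, and continuing from an agent would require three edges leaving agents. Hence a slot of $u$ and a slot of $v$ clash at $f$. The base parts of the walks have total length at most $2R$, so this pair is not exempt.

If the gadget belongs to a pattern, the pair must be the marked one. Its singleton slot forces the walk into copy $j$, and $f$ is the only index of column $j$ in either slot. So the walk goes from $s_f$ to $t_f$, a contradiction.

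In the special gadget, $u=y_{(i,j_1)}$ and $v=y_{(i,j_2)}$ with $j_1<j_2$. If $f^-$ walks to $v$, then $j_2=j$, and again the other walk goes from $s_f$ to $t_f$. If $f^-$ walks to $u$, then $j_1=j$, and the base parts have total length $R+(R-j+j_2)>2R$. Both are contradictions, so $\dplus(f^+,f^-)>4R$.
\end{proof}

\section{Extensions to $k$ Points}\label{sec:k}

\subsection{The Max Objective}

\begin{theorem}\label{thm:kmax}
For all integers $k,\ell\ge2$ there is an $\ell$-approximation to $\Dmax_k$ running in time $\Ot(mn^{(k-1)/k^{\ell-1}})$. There is also a 2-approximation running in time $\Ot(mn^{1/k})+n^{5/3+o(1)}$. If $k>3\ln n$, there is a 2-approximation running in time $\Ot(m)$.
\end{theorem}
\begin{proof}
Let $\theta$ and $\rho$ be as in Lemma~\ref{lem:cover}.

Suppose first that $k>3\ln n$. Apply the lemma with $\ell=2$ and $\delta=1/12$. Every $r$-ball contains at least a $\frac34e^{-1/3}>\frac12$ fraction of $S$. So $\lceil3\ln n\rceil\le k$ random elements of $S$ hit all these balls with probability at least $1-1/n$. We confirm this with one Dijkstra search, and resample if necessary. Accept if the chosen vertices meet within $r$. In that case all of $V$ reaches their meeting point within $2r$. The time is $\Ot(m)$.

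Now let $k\le3\ln n$, and apply the lemma with $\delta=1/(6k)$. Fix any $a_1,\dots,a_j$ with $j\le k$. Independent random elements $t_1,\dots,t_j$ of $S$ satisfy $d(a_i,t_i)\le\rho$ for all $i$ with probability at least $(1-1/(2k))^j\theta^j\ge\theta^j/2$.

Draw $\Ot(\theta^{1-k})$ random $(k-1)$-tuples from $S$. Reject if one of them, together with some vertex, fails to meet within $r$. This never happens if $\Dmax_k\le r$. If $\dmax(a_1,\dots,a_k)>\ell r$, then w.h.p.\ some drawn tuple is within $\rho$ of $(a_1,\dots,a_{k-1})$ in every coordinate. By \eqref{eq:tri}, that tuple cannot meet $a_k$ within $r$, so we reject. This proves the first bound.

For the second bound take $\ell=2$, and compute $\outball(t,r)$ for all $t\in S$ in time $\Ot(mn^{1/k})$. Let $x=\lceil k/2\rceil/k$, so that $1/2\le x\le2/3$. Draw $\Ot(n^x)$ tuples of length $\lceil k/2\rceil$ and $\Ot(n^{1-x})$ tuples of length $\lfloor k/2\rfloor$. As before, it suffices to test that each tuple of the first list meets each tuple of the second within $r$.

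Represent a tuple by the indicator vector of the intersection of its balls. The test is then a Boolean product of shape $\Ot(n^x)\times n\times\Ot(n^{1-x})$. It splits into $\Ot(n^{1/6})$ products of shape $n^{1/2}\times n\times n^{1/3}$. Each takes $n^{3/2+o(1)}$ time by Lemma~\ref{lem:mm}.
\end{proof}

The ratio 2 is optimal for polynomial time unless $\mathrm P=\mathrm{NP}$, by the $k$-point form of the first reduction in \cite{KKTV}. Take a Set Cover instance in which no single set covers the universe. Add an edge from each set to each element that it misses, and all edges between elements, with unit weights. Then $\Dmax_k\ge2$ if some $k$ sets cover the universe, and $\Dmax_k=1$ otherwise.

\subsection{The Sum Objective}

\begin{theorem}\label{thm:ksum}
For every $k\ge2$ there is a 2-approximation to $\Dplus_k$ running in time $\Ot(k^5mn)$.
\end{theorem}

Compute all distances in $\Ot(mn)$ time, and fix $r$. Let $\xi(a,z)=d(a,z)-r/k$ be the amount by which a trip exceeds an equal share of the budget. Put $\zeta=(2n)^{-1/k}$. The first lemma replaces Lemma~\ref{lem:cover}.

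\begin{lemma}\label{lem:prior}
Given $\lambda>0$, in time $\Ot(n^2+nk^2)$ we can either reject or find a distribution $\nu$ on $V$ such that $\E_{z\sim\nu}\,e^{-\lambda\xi(a,z)}\ge\zeta$ for every vertex $a$. If $\Dplus_k\le r$, then w.h.p.\ we do not reject.
\end{lemma}
\begin{proof}
Suppose $\Dplus_k\le r$. For every distribution $\mu$ on $V$,
\[
\sum_z\Bigl(\E_{a\sim\mu}\,e^{-\lambda\xi(a,z)}\Bigr)^k
=\E_{a_1,\dots,a_k\sim\mu}\sum_z e^{-\lambda(\sum_i d(a_i,z)-r)}\ge1.
\]
So some $z$ has $\E_{a\sim\mu}\,e^{-\lambda\xi(a,z)}\ge n^{-1/k}$. By the minimax theorem, a distribution $\nu$ exists with $n^{-1/k}$ in place of $\zeta$. Finding it is a covering linear program with entries $e^{-\lambda\xi(a,z)}$.

To keep the numbers small, let $\eta=1/(10k)$. Cap the entries at $n/\eta$, and set those below $\eta/n$ to zero. Mixing $\nu$ with an $\eta$ fraction of the uniform distribution shows that the value is still at least $(1-\eta)^2n^{-1/k}$. Round the entries down with relative error $\eta$, and apply Lemma~\ref{lem:lp}. The resulting value is at least $(1-\eta)^4n^{-1/k}\ge\zeta$. We reject if it is smaller.
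\end{proof}

Let $\delta=1/\ln(2n)$ and $\lambda_j=(1+\delta)^j/r$. Let $J$ be the least index with $\lambda_J\ge nk$, so that $J=\Ot(1)$. Apply Lemma~\ref{lem:prior} to $\lambda_0,\dots,\lambda_J$, obtaining $\nu_0,\dots,\nu_J$. A \emph{trial of type $(j,i)$} independently draws $t_h\sim\nu_j$ for $h<i$, and $t_h\sim\nu_{j-1}$ for $i<h\le k$. For $j=0$ we allow only $i=k$, and terms with index $j-1$ are absent.

The proof of the next lemma uses exponential tilting, as in the lower bound of Cram\'er's theorem.

\begin{lemma}\label{lem:tilt}
For every tuple $(a_1,\dots,a_k)$ there is a type $(j,i)$ whose trial satisfies $\sum_{h\ne i}d(a_h,t_h)\le r$ with probability $\Omega(1/(n(kJ)^3))$.
\end{lemma}
\begin{proof}
For each $j$ and $h$, define the distribution
\[
Q_h^j(z)=\nu_j(z)\,e^{-\lambda_j\xi(a_h,z)}/Z_h^j,
\]
whose normalizing constant satisfies $Z_h^j\ge\zeta$. Draw all $t_h^j\sim Q_h^j$ independently, and let $X_h^j=\xi(a_h,t_h^j)$. Then $X_h^j\ge-r/k$ and $\E\,e^{\lambda_jX_h^j}\le1/\zeta$.

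Put $L=\ln(4k(J+1))$. By Markov's inequality and a union bound, with probability at least $1/2$ we have
\begin{equation}\label{eq:tail}
\lambda_j\sum_{h\in I}X_h^j\le|I|\ln(1/\zeta)+L
\end{equation}
for every $j$ and every $I$ that is a singleton or a suffix of $\{1,\dots,k\}$. Assume this event.

The sum $\sum_hX_h^J$ is an integer. By \eqref{eq:tail} it is at most $(\ln(2n)+L)/\lambda_J<1$, so it is at most zero. Let $j$ be the least index with $\sum_hX_h^j\le0$. We claim that for some $i$, the sums $A=\sum_{h<i}X_h^j$ and $B=\sum_{h>i}X_h^{j-1}$ satisfy
\begin{equation}\label{eq:good}
A+B\le r/k\qquad\text{and}\qquad\lambda_jA+\lambda_{j-1}B\ge\ln\zeta-2L-2.
\end{equation}

If $j=0$, take $i=k$. Then $B=0$, $A\le-X_k^0\le r/k$, and $\lambda_0A\ge-1$.

If $j\ge1$, switch the coordinates from level $j-1$ to level $j$, one at a time from left to right. The total starts positive and ends at most zero. So for some $i$,
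\[
A+X_i^j+B\le0<A+X_i^{j-1}+B.
\]
The left inequality gives $A+B\le r/k$. The right inequality and \eqref{eq:tail} give $\lambda_{j-1}(A+B)\ge\ln\zeta-L$. Also $\lambda_{j-1}B\le\ln(2n)+L$ by \eqref{eq:tail}. Therefore
\begin{align*}
\lambda_jA+\lambda_{j-1}B&=(1+\delta)\lambda_{j-1}(A+B)-\delta\lambda_{j-1}B\\
&\ge(1+\delta)(\ln\zeta-L)-\delta(\ln(2n)+L)\ \ge\ \ln\zeta-2L-2.
\end{align*}
This proves the claim.

Hence some fixed type $(j,i)$ satisfies \eqref{eq:good} with probability at least $1/(2k(J+1))$. This event depends only on the $k-1$ vertices that occur in $A$ and $B$. In an actual trial of type $(j,i)$, the probability of any outcome in this event is at least its probability under the tilted distributions times
\[
\zeta^{k-1}e^{\lambda_jA+\lambda_{j-1}B}\ge\zeta^ke^{-2L-2}=\Omega\bigl(1/(n(kJ)^2)\bigr).
\]
Finally, $A+B\le r/k$ says exactly that $\sum_{h\ne i}d(a_h,t_h)\le r$.
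\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ksum}]
Run $\Theta(n(kJ)^3\log n)$ trials of each of the $O(kJ)$ types. After each trial, test in $\Ot(km)$ time whether the $k-1$ drawn vertices meet every vertex $v$ at total cost at most $r$, and reject if not. The total time is $\Ot(k^5mn)$.

If $\Dplus_k\le r$, no trial rejects. Suppose instead that $\dplus(a_1,\dots,a_k)>2r$. By Lemma~\ref{lem:tilt}, w.h.p.\ some trial has $\sum_{h\ne i}d(a_h,t_h)\le r$. By \eqref{eq:tri}, its vertices cannot meet $a_i$ at cost at most $r$, so we reject.
\end{proof}

\end{document}
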